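\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\def\B{{\boldsymbol B}}
\def\oM{\overline{\mathcal{M}}}
\def\oH{\overline{\mathcal{H}}}
\def\cM{{\mathcal{M}}}
\def\cR{{\mathcal R}}
\def\sR{{\mathsf R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\bE{\mathbb{E}}
\def\CH{\mathrm{CH}}
\def\ch{\mathrm{ch}}
\def\Aut{{\rm Aut}}
\def\E{\mathrm{E}}
\def\V{\mathrm{V}}
\def\g{\mathrm{g}}
\def\n{\mathrm{n}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\tP{\widetilde{\mathsf{P}}}
\def\qed{{\hfill $\Diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\title{Relations on $\oM_{g,n}$ via double covers}
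\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-20pt}

\begin{abstract}
We give a short proof of Pixton's relations in the Chow ring of
$\oM_{g,n}$. Each new branch point of a double cover adds $1$ to the
dimension of the moduli space, but only $\frac12$ to the rank of the
Prym bundle. The generating series of the pushed-forward Chern classes
of the Prym bundle is therefore a polynomial. Starting from Mumford's
formula, we write this polynomial as a sum over stable graphs whose
terms have poles. The cancellation of the leading pole is Pixton's
relation. No virtual class, localization formula, or classification of
cohomological field theories is used.

The formula of Pandharipande, Pixton, and Zvonkine for Witten's 3-spin
class is then deduced from the relations, again without Teleman's theorem.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

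\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
The Faber-Zagier relations among the $\kappa$ classes of $\cM_g$ were
proven by Pandharipande and Pixton \cite{PP}. An extension to
$\oM_{g,n}$ was conjectured by Pixton \cite{Pixton} in 2012 and
established in cohomology by Pandharipande, Pixton, and Zvonkine
\cite{PPZ}. Their argument rests on two deep results: the existence of
Witten's 3-spin class in all genera, and Teleman's classification
\cite{Teleman} of semisimple cohomological field theories (CohFTs),
which in turn requires the Madsen-Weiss theorem.

Janda proved the relations in Chow, first with stable quotients
\cite{Janda1} and then, more simply, with the equivariant Gromov-Witten
theory of $\mathbb{P}^1$ \cite{Janda2}. The second proof uses the virtual
class of the space of stable maps, virtual localization, Givental's
resummation of the localization graphs, and the mirror description of
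the $R$-matrix.

We give here a proof in Chow which needs none of these tools. The
geometric inputs are Mumford's formula \cite{Mumford} for the Chern
character of the Hodge bundle, applied to double covers, and the
vanishing of the Chern classes of a vector bundle above its rank. The
remainder is a calculation with $2\times2$ matrices and one integral in
one variable.

\subsection{Stable graphs}\label{Ssec:graphs}
We work over $\C$ in the stable range $2g-2+n>0$. Chow groups are taken
with complex coefficients, which does not affect the vanishing of a
rational class. All of our classes on $\oM_{g,n}$ lie in the tautological
ring. Since the latter is finite dimensional, derivatives and limits of
classes make sense. A superscript $d$ indicates the part of
codimension~$d$. The forgetful maps are written
$$\pi:\oM_{g,n+1}\to\oM_{g,n}\ ,\qquad p_m:\oM_{g,n+m}\to\oM_{g,n}\ .$$

Let $\mathsf{G}_{g,n}$ be the set of stable graphs of genus $g$ with $n$
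legs. A graph $\Gamma$ has vertex set $\V$, edge set $\E$, and a gluing map
$$\xi_\Gamma:\oM_\Gamma=\prod_{v\in\V}\oM_{\g(v),\n(v)}\to\oM_{g,n}\ .$$
A {\em coloring} assigns a sign $\zeta_v=\pm1$ to every vertex. A leg
takes the color of its vertex. At the two ends of an edge, we denote the
colors by $\zeta',\zeta''$ and the cotangent classes by $\psi',\psi''$.
The {\em colored graph sum} with given vertex, leg, and edge factors is
$$\sum_{\Gamma\in\mathsf{G}_{g,n}}\ \sum_{\zeta:\V\to\{\pm1\}}
\frac1{|\Aut(\Gamma)|}\ \xi_{\Gamma*}\big(\text{product of all the factors}\big)\ .$$

Let $\kappa_k=\pi_*(\psi_{n+1}^{k+1})$, so $\kappa_0=2g-2+n$. For a
power series $F=\sum F_kz^k$, we set
$$\{F\}=\sum_{k\geq0}F_k\kappa_k\ ,\qquad
K(F)=\exp\big(-\{\log F\}\big)\quad\text{if }F_0\neq0\ .$$
When $F_0=1$ and $f=z-zF$, the class $K(F)$ is the one denoted
$\kappa(f)$ in~\cite{PPZ}.\footnote{There,
$\kappa(f)=\sum_m\frac1{m!}\,p_{m*}\big(f(\psi_{n+1})\cdots f(\psi_{n+m})\big)$.
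The push-forward of $\prod_j\psi_{n+j}^{k_j+1}$ is a sum over
permutations of $m$ letters, with one factor $\kappa_{\sum k_j}$ for each
cycle \cite{AC1}. Hence
$\kappa(f)=\exp\sum_{\ell\geq1}\frac1\ell\{(1-F)^\ell\}=K(F)$.}

\subsection{The tautological relations $\tP$}\label{Ssec:relations}
The relations are built from the Faber-Zagier series
$$\B_0(T)=\sum_{m\geq0}\frac{(6m)!}{(2m)!(3m)!}(-T)^m,\quad
\B_1(T)=\sum_{m\geq0}\frac{1+6m}{1-6m}\frac{(6m)!}{(2m)!(3m)!}(-T)^m.$$
Fix $A=(a_1,\dots,a_n)\in\{0,1\}^n$, and let $|A|=\sum_l a_l$.

\begin{definition}\label{Def:R}
Let $\sR_{g,A}\in\CH^*(\oM_{g,n})$ be the colored graph sum with
\begin{enumerate}
\item[$\bullet$] $(2\zeta)^{\g(v)-1}K\big(\B_0(\zeta z)\big)$ at a vertex $v$ of color $\zeta$,
\item[$\bullet$] $\zeta^{a_l}\B_{a_l}(\zeta\psi_l)$ at a leg $l$ of color $\zeta$,
\item[$\bullet$] at an edge $e$, the power series
$$\Delta_e=\frac{\zeta'+\zeta''-\B_0(\zeta'\psi')\,\zeta''\B_1(\zeta''\psi'')
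-\zeta'\B_1(\zeta'\psi')\,\B_0(\zeta''\psi'')}{\psi'+\psi''}\ .$$
\end{enumerate}
\end{definition}

In \cite{PPZ}, the $\zeta_v$ are variables with $\zeta_v^2=1$, each graph
has the weight $2^{-h^1(\Gamma)}$, and the coefficient of
$\prod_v\zeta_v^{\g(v)-1}$ is extracted. The extraction amounts to
multiplying by this monomial and averaging over the $2^{|\V|}$ colorings.
Since $\sum_v(\g(v)-1)=g-h^1(\Gamma)-|\V|$, we have
$$\sR^d_{g,A}=2^g\,q\big(\cR^d_{g,A}\big)\ ,$$
where $\cR^d_{g,A}$ is the element of the strata algebra defined in
\cite[Section 0.3]{PPZ} and $q$ is the map to the Chow ring. The set
$\tP$ consists of the $\cR^d_{g,A}$ with $3d>g-1+|A|$.

\begin{theorem}\label{Thm:relations}
If $3d>g-1+|A|$, then $\sR^d_{g,A}=0$ in $\CH^d(\oM_{g,n})$.
\end{theorem}

Applying the cycle class map gives \cite[Theorem 1]{PPZ}. Pixton's
original list $\mathsf{P}$ is longer than $\tP$, but is generated from
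$\tP$ by formal operations: products with tautological classes and
push-forwards along forgetful and gluing maps, see
\cite[Section 3.5]{PPZ}. These operations take zero to zero.

\begin{corollary}
All of the relations $\mathsf{P}$ of \cite{Pixton} hold in Chow and in cohomology.
\end{corollary}

\subsection{Witten's 3-spin class}\label{Ssec:Witten}
Witten's 3-spin theory \cite{PV,Pol} is a system of classes
$W_{g,n}(A)\in H^*(\oM_{g,n},\Q)$, symmetric in the markings, with the
following properties:
\begin{enumerate}
\item[(i)] $W_{g,n}(A)$ has complex degree $D=\frac{g-1+|A|}3$, and is zero if $D\notin\Z$,
\item[(ii)] for a stable graph $\Phi$ with one edge, $\xi_\Phi^*W_{g,n}(A)$
is the product of the classes $W$ at the vertices, summed over the two
ways to label the halves of the edge by $0$ and $1$,
\item[(iii)] $W_{0,3}(0,0,1)=1$ and $W_{0,4}(1,1,1,1)=\frac13[\mathrm{point}]$.
\end{enumerate}
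Although Witten's class plays no role in our proof of
Theorem~\ref{Thm:relations}, the formula for it found in
\cite[Section 3.4]{PPZ} can be recovered afterwards.

\begin{theorem}\label{Thm:Witten}
Exactly one symmetric system satisfies {\rm (i)-(iii)}. For $D\in\Z$, it is given by
$$W_{g,n}(A)=1728^{-D}\,\sR^D_{g,A}\ \in H^{2D}(\oM_{g,n},\Q)\ .$$
\end{theorem}

\subsection{Strategy of proof}
We define an explicit colored graph sum $\Omega_{g,A}(t)$ for $|t|<2$
and verify three properties:
\begin{enumerate}
\item[(a)] $\Omega_{g,A}(0)$ is, up to scaling, the push-forward of the total
Chern class of the Prym bundle of double covers branched according to $A$,
\item[(b)] differentiating in $t$ adds a branch point and then forgets it,
\item[(c)] as $t\to2\ii$, where $\ii=\sqrt{-1}$, the leading term of a
suitable combination of these sums is $\sR_{g,A}$.
\end{enumerate}
By (a), (b), and the rank of the Prym bundle, $\Omega_{g,A}(t)$ is a
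polynomial in $t$. When $3d>g-1+|A|$, the leading term in (c) is a pole,
so it must vanish.

\subsection{Relation to earlier work}
The idea of finding relations in the poles of a shifted theory comes
from \cite{PPZ}. The shape of our graph sum and the use of asymptotic
integrals are due to Givental \cite{Givental}, and the limit (c) is
modeled on Janda's limit \cite{Janda2} for the mirror of $\mathbb{P}^1$.
Property (a) is a case of Chiodo's formula \cite{Chiodo,JPPZ}. Property
(b) is what Givental's formalism predicts for a change of base point on
a Frobenius manifold. The bookkeeping in our direct check resembles the
verification of the unit axiom in \cite[Section 2.3]{PPZ}.

Clader \cite{Clader} observed that the vanishing of Chiodo's classes
above the rank gives tautological relations. Clader and Janda \cite{CJ}
used her relations to prove the double ramification relations, and
showed the latter to be consequences of Pixton's. Janda \cite{Janda3}
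proved that the poles of the Givental-Teleman formula along the
discriminant give the same ideal of relations for a large class of
CohFTs. Genlik and Janda \cite{GJ} recently extended the comparison to
the shifted Chiodo classes for roots of $\omega_{\log}^{-1}$, taking the
validity of Pixton's relations in Chow from \cite{Janda2}. A link
between Chiodo's classes and Pixton's relations is thus known. What we
add is that, for double covers, the passage from the rank bound to $\tP$
can be made by hand, with no reconstruction or comparison theorem, and
so gives an independent proof.

\subsection{Plan of the paper}
The Chern classes of the Prym bundle are computed in
Section~\ref{Sec:Prym}. Properties (a) and (b) are proven in
Section~\ref{Sec:deformation}. The limit (c) is taken in
Section~\ref{Sec:limit}, which completes the proof of
Theorem~\ref{Thm:relations}. Section~\ref{Sec:Witten} concerns only
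Theorem~\ref{Thm:Witten}.

\section{The Prym bundle}\label{Sec:Prym}

\subsection{Double covers}
Let $\oH_{g,A}$ be the stack of admissible double covers
$\widetilde C\to C$ of stable $n$-pointed curves of genus $g$, branched
over the markings with $a_l=1$ and over no other nonsingular point
\cite{HM,ACV}. Disconnected covers are allowed. The stack is nonsingular
and proper, and is empty when $|A|$ is odd. The map
$$\tau:\oH_{g,A}\to\oM_{g,n}$$
is flat and quasi-finite. Above a node $\nu$ of $C$ with local equation
$uv=s$, there are either two nodes with the same equation, or a single
node $\tilde u\tilde v=\tilde s$ with
$$u=\tilde u^2,\qquad v=\tilde v^2,\qquad s=\tilde s^2.$$
We set $a_\nu=0$ in the first case and $a_\nu=1$ in the second.

The covering involution splits the Hodge bundle of $\widetilde C$ as
$\tau^*\bE\oplus\bE^-$, where $\bE$ is the Hodge bundle of $\oM_{g,n}$.
By Riemann-Hurwitz, the {\em Prym bundle} $\bE^-$ has rank $g-1+|A|/2$
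for connected covers and rank $g$ for the trivial cover. We define
$$\Lambda_{g,A}=2^{1-g}\,\tau_*\sum_{k\geq0}(-2)^kc_k(\bE^-)\ \in\CH^*(\oM_{g,n})\ .$$
All of our relations will come from the vanishing
\begin{equation}\label{Eq:rank}
\Lambda^k_{g,A}=0\qquad\text{for }k>g+|A|/2\ .
\end{equation}

\subsection{Chern classes}
Let $\beta_m$ be the $m^{\rm th}$ Bernoulli polynomial. For $a\in\{0,1\}$, let
$$\gamma_a(z)=\sum_{m\ \mathrm{odd}}\frac{\beta_{m+1}(a/2)}{m(m+1)}\,(2z)^m\ ,
\qquad G_a(z)=e^{\gamma_a(z)}\ .$$
A {\em weighting} of $\Gamma$ is a choice of $a_e\in\{0,1\}$ for every
edge such that, at each vertex, the weights of the legs and of the
incident halves of edges have even sum.

\begin{proposition}\label{Prop:Chiodo}
The class $\Lambda_{g,A}$ is the sum, over all
$\Gamma\in\mathsf{G}_{g,n}$ and all weightings of $\Gamma$, of
$$\frac{2^{g-h^1(\Gamma)}}{|\Aut(\Gamma)|}\ \xi_{\Gamma*}\left(
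\prod_vK(G_0)\ \prod_lG_{a_l}(\psi_l)\
\prod_e\frac{1-G_{a_e}(\psi')G_{a_e}(\psi'')}{\psi'+\psi''}\right).$$
\end{proposition}

Up to the powers of $2$ in the definition of $\Lambda$, this is Chiodo's
formula \cite{Chiodo} in the form of \cite[Corollary 4]{JPPZ}, with $r=2$
and $k=0$. We include a derivation, since Mumford's formula suffices for
double covers.

\paragraph{Proof.}
For a family of pointed nodal curves, $\ch_m$ of the Hodge bundle
vanishes for even $m>0$ and equals
$$\frac{\beta_{m+1}(0)}{(m+1)!}\left(\kappa_m-\sum_l\psi_l^m
+\sum_\nu\delta_\nu\,\frac{(\psi')^m+(\psi'')^m}{\psi'+\psi''}\right)$$
for odd $m$ \cite{Mumford}. The last sum denotes the push-forward from
the locus of nodes, $\delta_\nu$ being the boundary branch cut out by
the smoothing parameter of $\nu$.

Mark $\widetilde C$ by the preimages of the markings of $C$, and compare
the formulas for the two curves. The log canonical bundle of
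$\widetilde C$ is pulled back from $C$, so $\kappa_m$ is doubled. The
term of an unbranched marking or node is also doubled. At a branched
marking or node, the $\psi$ classes and $\delta_\nu$ are halved, so the
term is multiplied by $2^{-m}$. We subtract the formula for $C$ and use
$$\beta_{m+1}(\tfrac12)=(2^{-m}-1)\,\beta_{m+1}(0)\ .$$
The logarithm of $\sum_k(-2)^kc_k(\bE^-)$, which is
$-\sum_{m\geq1}2^m(m-1)!\,\ch_m(\bE^-)$, is then found to be
\begin{equation}\label{Eq:log}
-\{\gamma_0\}+\sum_l\gamma_{a_l}(\psi_l)
-\sum_\nu\delta_\nu\,\frac{\gamma_{a_\nu}(\psi')+\gamma_{a_\nu}(\psi'')}{\psi'+\psi''}\ .
\end{equation}

The boundary branches of $\oM_{g,n}$ cross normally, and $\delta_\nu$ has
normal class $N=-\psi'-\psi''$. For a class $\varphi$ on a branch,
$e^{\delta_\nu\varphi}=1+\delta_\nu\,(e^{N\varphi}-1)/N$. The exponential
of \eqref{Eq:log} is therefore a sum over graphs $\Gamma$, weighted by
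$1/|\Aut(\Gamma)|$, and over functions $e\mapsto a_e$. The summand is the
product in the Proposition, placed on the open and closed part of
$\oM_\Gamma\times_{\oM_{g,n}}\oH_{g,A}$ where the nodes have the types $a_e$.

It remains to find the degree of this part over $\oM_\Gamma$. By
flatness, we may count the covers of a nearby nonsingular curve with
monodromy $a_l$ around the markings and $a_e$ around the vanishing
cycles. In the mod $2$ homology of the punctured curve, the relations
among these loops are generated by the boundaries of the pieces indexed
by $\V$. So covers exist exactly when $(a_e)$ is a weighting. The
quotient by the loops is the first homology of the nodal curve, of
dimension $2g-h^1(\Gamma)$. Each cover has two automorphisms, so the
degree is $2^{2g-h^1(\Gamma)-1}$. \qed

\section{Adding branch points}\label{Sec:deformation}

\subsection{A Laplace integral}
The $G_a$ are Stirling series of the Gamma function. We deform them by
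adding a linear term to the exponent of Euler's integral. For real $t$,
the function
$$f(x)=\frac{x^2}2-tx-\log|x|$$
has one critical point $x_\zeta$ on each half-line $\zeta x>0$, a
nondegenerate minimum. The $x_\zeta$ are the roots of $x^2-tx-1$. We write
$$\eps=\sqrt{t^2+4}\ ,\qquad x_\zeta=\frac{t+\zeta\eps}2\ ,\qquad
\mu_\zeta=1+x_\zeta^2=\zeta\eps x_\zeta\ .$$
For a polynomial $h(x)$, let $I_\zeta(h;z)=h(x_\zeta)+O(z)$ be the power
series in $z$ defined by the asymptotic expansion
$$\sqrt{\frac{\mu_\zeta}{2\pi z}}\int_{\zeta x>0}h(x)\,
e^{-(f(x)-f(x_\zeta))/z}\,\frac{dx}{|x|}\ \sim\ I_\zeta(h;z)\ ,\qquad z\to0^+.$$
Laplace's method, with the substitution $x=x_\zeta e^{\rho s}$, gives
\begin{equation}\label{Eq:Gauss}
I_\zeta(h;\mu_\zeta\rho^2)=\left\langle h(x_\zeta e^{\rho s})\,
\exp\Big(-\sum_{k\geq3}\frac{2^{k-1}x_\zeta^2-tx_\zeta}{\mu_\zeta}\,
\rho^{k-2}\,\frac{s^k}{k!}\Big)\right\rangle.
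\end{equation}
The right side is expanded in $\rho$, and the bracket is the Gaussian
average: $\langle s^{2j}\rangle=(2j-1)!!$ and
$\langle s^{2j+1}\rangle=0$. The functions $\eps$, $x_\zeta$, and
$\mu_\zeta^{\pm1/2}$ extend holomorphically to the disk $|t|<2$. By
\eqref{Eq:Gauss}, so do all the coefficients of~$I_\zeta$.

Let $J_{a\zeta}(z)=\mu_\zeta^{-1/2}I_\zeta(x^a;z)$, and let $J(z)$ be the
matrix of these series with rows $a=0,1$ and columns $\zeta=1,-1$. Let
$$M=\begin{pmatrix}0&1\\1&t\end{pmatrix},\qquad
X=\begin{pmatrix}x_1&0\\0&x_{-1}\end{pmatrix},\qquad
P(z,w)=J(z)^\top J(w)\ .$$
A dot will denote the derivative in $t$.

\begin{lemma}\label{Lem:J}
We have:
\begin{enumerate}
\item[(i)] $I_\zeta(x^a;z)=\zeta^aG_a(z)$ at $t=0$, for $a=0,1$,
\item[(ii)] $z\dot J=MJ-JX$,
\item[(iii)] $P(z,-z)=1$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
At $t=0$, we have $x_\zeta=\zeta$ and $\mu_\zeta=2$. With $N=1/(2z)$, the
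normalized integral of $x^a$ equals
$$\zeta^a\,\frac{e^N\,\Gamma(N+a/2)}{\sqrt{2\pi}\,N^{N+a/2-1/2}}\ \sim\
\zeta^a\exp\sum_{m\geq1}\frac{(-1)^{m+1}\beta_{m+1}(a/2)}{m(m+1)N^m}$$
by Stirling's expansion. The terms with $m$ even vanish, which proves (i).

The $t$-derivative of $f(x)-f(x_\zeta)$ is $x_\zeta-x$. Differentiating
the integral gives
$$z\dot J_{a\zeta}=J_{a+1,\zeta}-x_\zeta J_{a\zeta}\ .$$
The identity passes to the expansions because they are locally uniform
in~$t$. Moreover, $(x^2-tx-1)e^{-f/z}\,dx/x=-z\,d(e^{-f/z})$ has integral
zero on each half-line. So $J_{2\zeta}=J_{0\zeta}+tJ_{1\zeta}$, which
proves (ii).

Since $M$ is symmetric, (ii) implies
\begin{equation}\label{Eq:Pdot}
\dot P=\frac{z+w}{zw}\,J(z)^\top MJ(w)-\frac{XP}z-\frac{PX}w\ .
\end{equation}
For $w=-z$, we obtain $z\dot P=PX-XP$, which determines the Taylor series
of $P$ in $t$ from its value at $t=0$. That value is $1$, by (i) and
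$G_a(z)G_a(-z)=1$. The constant matrix $1$ is a solution, so (iii) holds. \qed

\subsection{The graph sum}
By Lemma~\ref{Lem:J}(iii), the matrix
$$Q(z,w)=\frac{1-P(z,w)}{z+w}$$
is a power series in $z$ and $w$.

\begin{definition}\label{Def:Omega}
For polynomials $h_1,\dots,h_n$ in $x$, let
$\Omega_{g,n}(h_1,\dots,h_n)$ be the colored graph sum with
\begin{enumerate}
\item[$\bullet$] $\mu_\zeta^{\g(v)-1}K\big(I_\zeta(1;z)\big)$ at a vertex $v$ of color $\zeta$,
\item[$\bullet$] $I_\zeta(h_l;\psi_l)$ at a leg $l$ of color $\zeta$,
\item[$\bullet$] $\mu_{\zeta'}^{1/2}\mu_{\zeta''}^{1/2}\,Q_{\zeta'\zeta''}(\psi',\psi'')$ at an edge. Explicitly, the factor is
$$\frac{\delta_{\zeta'\zeta''}\,\mu_{\zeta'}-I_{\zeta'}(1;\psi')I_{\zeta''}(1;\psi'')
-I_{\zeta'}(x;\psi')I_{\zeta''}(x;\psi'')}{\psi'+\psi''}\ .$$
\end{enumerate}
The sum is multilinear in the $h_l$ and holomorphic for $|t|<2$. We write
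$$\Omega_{g,A}(t)=\Omega_{g,n}(x^{a_1},\dots,x^{a_n})\ .$$
\end{definition}

\begin{proposition}\label{Prop:initial}
We have $\Omega_{g,A}(0)=\Lambda_{g,A}$.
\end{proposition}

\paragraph{Proof.}
By Lemma~\ref{Lem:J}(i) and $2\delta_{\zeta'\zeta''}=1+\zeta'\zeta''$, the
three factors at $t=0$ are
$$2^{\g(v)-1}K(G_0)\ ,\qquad\zeta^{a_l}G_{a_l}(\psi_l)\ ,\qquad
\sum_{a_e=0,1}(\zeta'\zeta'')^{a_e}\,
\frac{1-G_{a_e}(\psi')G_{a_e}(\psi'')}{\psi'+\psi''}\ .$$
Summing the signs over all colorings gives $2^{|\V|}$ if $(a_e)$ is a
weighting and $0$ otherwise. Since $\sum_v\g(v)=g-h^1(\Gamma)$, we
recover Proposition~\ref{Prop:Chiodo}. \qed

\subsection{The derivative}
For a power series $F$ in $z$ (and possibly other variables), let
$$\nabla_zF=\frac{F-F|_{z=0}}z\ .$$
We will use the standard rules for the forgetful map \cite{AC1}: if $S$ is
a power series in $\psi_1,\dots,\psi_n$ and $k\geq0$, then
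$$\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k\ ,\qquad
\pi_*(S\,\psi_{n+1}^{k+1})=S\,\kappa_k\ ,\qquad
\pi_*S=\sum_{j=1}^n\nabla_{\psi_j}S\ .$$
The first rule gives $K(F)=\pi^*K(F)/F(\psi_{n+1})$. For any series
$H(z)$, the other two then give
\begin{equation}\label{Eq:push}
\pi_*\Big(K(F)\,S\,H(\psi_{n+1})\Big)=K(F)\left(\Big\{\nabla_z\frac HF\Big\}\,S
+\frac{H(0)}{F(0)}\sum_{j=1}^n\nabla_{\psi_j}S\right).
\end{equation}

\begin{proposition}\label{Prop:derivative}
We have $\pi_*\Omega_{g,(A,1)}=-\dot\Omega_{g,A}$.
\end{proposition}

\paragraph{Proof.}
Move a factor $\mu_\zeta^{1/2}$ from every leg and every half of an edge
to its vertex. Since $\kappa_0=2\g(v)-2+\n(v)$ at $v$, the factors of
$\Omega_{g,A}$ become
$$K(J_{0\zeta})\ ,\qquad J_{a_l\zeta}(\psi_l)\ ,\qquad Q_{\zeta'\zeta''}(\psi',\psi'')\ .$$
We claim that their derivatives are given by
\begin{align}
-\tfrac{d}{dt}K(J_{0\zeta})&=K(J_{0\zeta})\,\big\{\nabla_z(J_{1\zeta}/J_{0\zeta})\big\}\ ,\label{Eq:vertex}\\
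-\dot J(z)&=(\nabla_zJ)\,X+J(0)\,X\,Q(0,z)\ ,\label{Eq:leg}\\
-\dot Q(z,w)&=X\,(\nabla_zQ)+(\nabla_wQ)\,X+Q(z,0)\,X\,Q(0,w)\ .\label{Eq:edge}
\end{align}
The first row of Lemma~\ref{Lem:J}(ii) reads
$\dot J_{0\zeta}/J_{0\zeta}=\nabla_z(J_{1\zeta}/J_{0\zeta})$, which
yields \eqref{Eq:vertex}. Parts (ii) and (iii) at $z=0$ give
$M=J(0)XJ(0)^\top$. Therefore
\begin{align*}
MJ(z)&=J(0)\,X\,\big(1-zQ(0,z)\big)\ ,\\
J(z)^\top MJ(w)&=\big(1-zQ(z,0)\big)\,X\,\big(1-wQ(0,w)\big)\ .
\end{align*}
Substituting the first line in Lemma~\ref{Lem:J}(ii) yields
\eqref{Eq:leg}. Equation \eqref{Eq:Pdot} can be written as
$$-\dot Q=\frac{J(z)^\top MJ(w)-X}{zw}+\frac{XQ}z+\frac{QX}w\ ,$$
and substituting the second line yields \eqref{Eq:edge}.

Consider now $\pi_*\Omega_{g,(A,1)}$. A stable graph with $n+1$ legs is
the same as a graph $\Gamma\in\mathsf{G}_{g,n}$ with a chosen vertex,
leg, or edge. The last leg is attached either to the chosen vertex, or
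to a new trivalent vertex of genus $0$ inserted in the chosen leg or
edge. The automorphisms are those of $\Gamma$ which preserve the choice.
We may thus sum over $\Gamma$ with weight $1/|\Aut(\Gamma)|$, and then
over all choices.

\begin{enumerate}
\item[$\bullet$] For a chosen vertex $v$ of color $\zeta$, apply
\eqref{Eq:push} at $v$ with $F=J_{0\zeta}$ and $H=J_{1\zeta}$. The first
term replaces the vertex factor by \eqref{Eq:vertex}. The second applies
$x_\zeta\nabla$ at each leg and half-edge of $v$ in turn. As $v$ varies,
we obtain all the $\nabla$ terms of \eqref{Eq:leg} and \eqref{Eq:edge}.

\item[$\bullet$] For a chosen leg or edge, the moduli space at the new
vertex is the point $\oM_{0,3}$. If the new vertex has color $\theta$,
then together with the last leg it contributes
$J_{1\theta}(0)/J_{0\theta}(0)=x_\theta$. After summing over $\theta$, the
chosen leg carries the matrix $J(0)XQ(0,\psi_l)$, or the chosen edge
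carries $Q(\psi',0)XQ(0,\psi'')$. These are the remaining terms of
\eqref{Eq:leg} and~\eqref{Eq:edge}.
\end{enumerate}
By the Leibniz rule, the total is $-\dot\Omega_{g,A}$. \qed

\begin{proposition}\label{Prop:polynomial}
The class $\Omega_{g,A}(t)$ is a polynomial in $t$.
\end{proposition}

\paragraph{Proof.}
By Propositions~\ref{Prop:initial} and~\ref{Prop:derivative}, the Taylor
series at $t=0$ is
\begin{equation}\label{Eq:Taylor}
\Omega^d_{g,A}(t)=\sum_{m\geq0}\frac{(-t)^m}{m!}\ p_{m*}\Lambda^{d+m}_{g,(A,1^m)}\ .
\end{equation}
By \eqref{Eq:rank}, the $m^{\rm th}$ term vanishes if
$d+m>g+(|A|+m)/2$, and hence for all $m>2g+|A|$. \qed

\section{The limit $t\to2\ii$}\label{Sec:limit}

\subsection{The Faber-Zagier series}
Let $t$ tend to $2\ii$ inside the disk $|t|<2$. Then $\eps\to0$, and both
critical points $x_\zeta$ tend to $\ii$. We introduce
$$y=\frac{2x-t}\eps\ ,\qquad b=\frac{\ii\eps}2\ ,\qquad c=72\,\ii\,\eps^3\ .$$
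The coordinate $y$ takes the value $\zeta$ at $x_\zeta$. Limits of power
series are taken coefficient by coefficient.

\begin{lemma}\label{Lem:Airy}
For $a\in\{0,1\}$, we have
$\displaystyle\lim_{t\to2\ii}I_\zeta(y^a;cT)=\zeta^a\B_a(\zeta T)$.
\end{lemma}

\paragraph{Proof.}
Put $\rho=\zeta\eps\sigma/(2x_\zeta)$ in \eqref{Eq:Gauss}. Since
$\mu_\zeta=\zeta\eps x_\zeta$, the condition $\mu_\zeta\rho^2=cT$ becomes
$$\sigma^2=288\,\ii\,x_\zeta\,\zeta T\ \longrightarrow\ -288\,\zeta T\ .$$
The coefficient of $s^k/k!$ in the sum in \eqref{Eq:Gauss} is
$O(\eps^{k-3})$, so only $k=3$ survives. That coefficient is
$(4x_\zeta^2-tx_\zeta)\,\sigma/(2x_\zeta^2)$, which tends to $\sigma$. Also,
$$y(x_\zeta e^{\rho s})=\zeta+\frac{2x_\zeta}\eps(e^{\rho s}-1)
\ \longrightarrow\ \zeta(1+\sigma s)\ .$$
The limit is therefore
$\zeta^a\big\langle(1+\sigma s)^a\,e^{-\sigma s^3/6}\big\rangle$ with
$\sigma^2=-288\,\zeta T$. For $a=0$, the coefficient of $\sigma^{2m}$ in
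the bracket is
$$\frac{(6m-1)!!}{6^{2m}(2m)!}=\frac1{288^m}\,\frac{(6m)!}{(2m)!(3m)!}\ .$$
For $a=1$ and $m\geq1$, we must subtract
$\frac{(6m-3)!!}{6^{2m-1}(2m-1)!}$, which multiplies the coefficient by
$1-\frac{12m}{6m-1}=\frac{1+6m}{1-6m}$. \qed

\subsection{Proof of Theorem~\ref{Thm:relations}}
Consider the class
$$b^{1-g}\sum_dc^d\ \Omega^d_{g,n}(y^{a_1},\dots,y^{a_n})\ .$$
The powers of $c$ multiply each $\psi$ by $c$, each $\kappa_k$ by $c^k$,
and each edge by $c$. Since $g-1=\sum_v(\g(v)-1)+|\E|$, the power of $b$
can be distributed over the vertices and edges. The class is then a
colored graph sum whose factors have the following limits, by
Lemma~\ref{Lem:Airy} and $\mu_\zeta/b\to2\zeta$.

\vspace{8pt}
\noindent{\bf Vertices.} The factor
$(\mu_\zeta/b)^{\g(v)-1}K\big(I_\zeta(1;cz)\big)$ tends to
$(2\zeta)^{\g(v)-1}K\big(\B_0(\zeta z)\big)$.

\vspace{8pt}
\noindent{\bf Legs.} The factor $I_\zeta(y^{a_l};c\psi_l)$ tends to
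$\zeta^{a_l}\B_{a_l}(\zeta\psi_l)$.

\vspace{8pt}
\noindent{\bf Edges.} Let $I'(h)=I_{\zeta'}(h;c\psi')$ and
$I''(h)=I_{\zeta''}(h;c\psi'')$. The factor is
$$\frac{\delta_{\zeta'\zeta''}\,\mu_{\zeta'}-(I'\otimes I'')(1\otimes1+x\otimes x)}
{b\,(\psi'+\psi'')}\ .$$
We have $\delta_{\zeta'\zeta''}\,\mu_{\zeta'}/b\to\zeta'+\zeta''$.
Substituting $x=(t+\eps y)/2$ gives
$$\frac{1\otimes1+x\otimes x}b=\frac t{2\ii}\,(1\otimes y+y\otimes1)
+\frac\eps{2\ii}\,(1\otimes1+y\otimes y)\ .$$
Since $t/(2\ii)\to1$ and $\eps\to0$, the edge factor tends to $\Delta_e$.

\vspace{8pt}
The limits are the factors of Definition~\ref{Def:R}. Using
$y=(2x-t)/\eps$ and multilinearity, we conclude that
\begin{multline}\label{Eq:final}
\sR^d_{g,A}=(\ii/2)^{1-g}(72\,\ii)^d\\
\cdot\lim_{t\to2\ii}\ \eps^{\,3d-(g-1+|A|)}\
\Omega^d_{g,n}\big((2x-t)^{a_1},\dots,(2x-t)^{a_n}\big)\ .
\end{multline}
The last factor is a polynomial in $t$ by
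Proposition~\ref{Prop:polynomial}, so it stays bounded. If
$3d>g-1+|A|$, the limit is zero. \qed

\subsection{Examples}
Two calculations in genus $0$ test the signs and constants. The map
$\tau:\oH_{0,(1,1,1,1)}\to\oM_{0,4}$ has degree $\frac12$, and $\bE^-$ is
a line bundle of degree $\frac14$. Hence
$\Lambda_{0,(1,1,1,1)}=1-[\mathrm{point}]$.

\begin{example}
On $\oM_{0,3}$, Definition~\ref{Def:Omega} gives
$$\Omega_{0,(1,1,1)}(t)=\sum_\zeta\frac{x_\zeta^3}{\mu_\zeta}
=\frac{x_1^2}\eps-\frac{x_{-1}^2}\eps=t\ .$$
Each coloring has a pole at $\eps=0$, and the poles cancel. The result
agrees with the only nonzero term $-t\,\pi_*\Lambda^1_{0,(1,1,1,1)}$ of
\eqref{Eq:Taylor}.
\end{example}

\begin{example}\label{Ex:04}
On $\oM_{0,4}$ with $d=1$, the rank of $\bE^-$ kills every term of
\eqref{Eq:Taylor} except the one with $A=(1,1,1,1)$ and $m=0$. Formula
\eqref{Eq:final} yields
$$\sR^1_{0,(1,1,1,1)}=\frac\ii2\cdot72\,\ii\cdot2^4\cdot\big(-[\mathrm{point}]\big)
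=576\,[\mathrm{point}]\ .$$
Directly from Definition~\ref{Def:R}, with $\delta$ the sum of the three
boundary points,
$$\sR^1_{0,(1,1,1,1)}=60\kappa_1+84\sum_{l=1}^4\psi_l+60\,\delta
=(60+336+180)\,[\mathrm{point}]\ .$$
\end{example}

\section{Witten's class}\label{Sec:Witten}

\subsection{Proof of Theorem~\ref{Thm:Witten}}

\noindent{\bf Existence.} We first check that the full class $\sR_{g,A}$
satisfies the splitting rule (ii) of Section~\ref{Ssec:Witten}. The
argument is the usual one for graph sums, as in \cite[Section 2.1]{PPZ}.
By the intersection formula for boundary strata \cite[Appendix A]{GP},
$\xi_\Phi^*\sR_{g,A}$ is a sum over colored graphs $\Gamma$ with a
distinguished edge $e$ corresponding to the edge of $\Phi$. Each occurs
in two ways:
\begin{enumerate}
\item[$\bullet$] From the term of $\Gamma$ itself. Then $e$ carries the
excess factor $-(\psi'+\psi'')\Delta_e$.
\item[$\bullet$] From the term of $\Gamma$ with $e$ contracted. Then
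$\zeta'=\zeta''$, the class $K$ restricts to the product of the classes
$K$, and one power of $2\zeta'$ is left over from the vertex factor. So
$e$ carries $2\zeta'\delta_{\zeta'\zeta''}=\zeta'+\zeta''$.
\end{enumerate}
The sum of the two is
$\B_0(\zeta'\psi')\,\zeta''\B_1(\zeta''\psi'')+\zeta'\B_1(\zeta'\psi')\,\B_0(\zeta''\psi'')$,
the contribution of two legs labeled $(0,1)$ or $(1,0)$.

For either labeling, the numbers $D$ at the vertices of $\Phi$ add up to
the number $D$ of $(g,A)$. By Theorem~\ref{Thm:relations}, no vertex
class has a component above its own $D$. Hence the parts $\sR^D$ satisfy
(ii) by themselves, and so do the classes $1728^{-D}\sR^D$. Property (i)
is clear. Property (iii) follows from $\sR^0_{0,(0,0,1)}=1$ and
Example~\ref{Ex:04}.

\vspace{8pt}
\noindent{\bf Uniqueness.} The restriction map to the one-edge graphs,
$$H^k(\oM_{g,n},\Q)\to\bigoplus_\Phi H^k(\oM_\Phi,\Q)\ ,$$
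is injective in the following two cases:
\begin{enumerate}
\item[$\bullet$] $g\geq1$ and $k<2g-2+n$. This is \cite[Lemma 2.6]{AC2},
a consequence of Harer's bound \cite{Harer} on the homological dimension
of $\cM_{g,n}$.
\item[$\bullet$] $g=0$ and $k<2(n-3)$. This follows from Poincar\'e
duality, since the boundary divisors generate the cohomology ring \cite{Keel}.
\end{enumerate}
Take $k=2D\leq\frac23(g-1+n)$. For $g\geq1$, the first case always
applies. For $g=0$, the second applies unless $(n,D)$ is $(3,0)$ or
$(4,1)$, and these values are prescribed by (iii). By (ii) and induction
on $3g-3+n$, two systems satisfying (i)-(iii) coincide. \qed

\subsection{Some concluding remarks}
For $d=D$, the power of $\eps$ in \eqref{Eq:final} is zero, and the limit
is the value of a polynomial at $t=2\ii$. Together with
\eqref{Eq:Taylor}, this expresses Witten's 3-spin class in cohomology as
a finite combination of push-forwards of Chern classes of Prym bundles.

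A degree count similar to the one in the uniqueness argument was used by
Faber, Shadrin, and Zvonkine \cite{FSZ} to reduce $r$-spin intersection
numbers to genus $0$. At the level of classes, our count depends on the
small degree of the 3-spin class. We do not reprove the uniqueness of
Witten's $r$-spin class for arbitrary $r$, a separate result which
\cite{PPZ} obtains from Teleman's theorem.

\end{document}
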